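\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.15in]{geometry}

\begin{document}

\thispagestyle{empty}
\baselineskip14pt

\centerline{\Large{Refined knot amplitudes and strong inversions}}

\vspace{5ex}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{ABSTRACT}

\bigskip

{\footnotesize
We extend refined $SU(2)$ Chern-Simons (CS) theory from torus knots to all strongly invertible knots, in all colors. The refined amplitude is an ordinary orthogonal quantum invariant of the quotient by the inversion, with a spinor line along the axis. Normalized by the unknot, it is a Laurent polynomial in two variables, computable by a skein recursion. It equals the colored Jones polynomial at $t=q$, obeys the refined Rosso-Jones formula for every strongly invertible companion, and reproduces the genus two amplitudes of Arthamonov and Shakirov. It is a topological invariant of the knot together with its inversion. The inversion matters: the knot $5_2$ disproves the invariance conjecture of arXiv:1504.02620. We also show that at irrational $\beta$ the refined $SU(N)$ representations of level $k\geq 2$ do not extend to genus $g\geq 3$, nor to genus two if $N,k\geq 3$.
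}

\section{Introduction}

Refined CS theory \cite{AS} deforms the $SL(2,{\mathbb Z})$ representation of $SU(N)$, level $k$ CS theory. The deformed matrices \cite{Kirillov} are built from Macdonald polynomials $M_R$ with parameters
\begin{align}
q = \exp\left( \frac{2 \pi i}{k + \beta N} \right), \qquad t = \exp\left( \frac{2 \pi i \beta}{k + \beta N} \right)
\label{qt}
\end{align}
They assign an amplitude to every colored torus knot. The same amplitudes arise from double affine Hecke algebras \cite{Cherednik,GN}, and in the fundamental color they compute triply graded knot homology \cite{Mellit}. Shakirov \cite{Sh} studied their coefficients in the Macdonald basis, the $\Gamma$-factors, and asked whether the theory can be generalized to non-torus knots.

Two kinds of generalization are known. Iterating the torus construction gives polynomials for iterated torus knots \cite{CD,Samuelson}. For $N=2$, Arthamonov and Shakirov \cite{AS1,AS2} found a refinement in genus two, which assigns an amplitude $Z(q,t)$ to every nonseparating curve on the genus two Heegaard surface of $S^3$; see \cite{CS,Hikami} for related work. They observed that $Z$ is not a knot invariant, and conjectured that its norm $Z(q,t)Z(q^{-1},t^{-1})$ is one \cite[Conjecture II]{AS1}. They also asked whether the construction continues to higher genus. The topological meaning of these amplitudes was left open.

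In this paper we identify that meaning, and use it to remove the restriction on the genus. An essential curve on a Heegaard torus, or a nonseparating one in genus two, can be made symmetric under the hyperelliptic involution. It then becomes a \emph{strongly invertible} knot \cite{Sakuma}: a knot $K$ preserved by a rotation $\iota$ of $S^3$ through $\pi$, whose axis meets $K$ twice. This class contains all two-bridge knots and all invertible hyperbolic knots. In the quotient $S^3/\iota$ the knot becomes an arc attached to the axis. For $N=2$, even level $k$ and the fundamental color, our answer is
\begin{align}
\boxed{\ Z(K,\iota) \ = \ \mbox{quantum } \mathfrak{so}_k \mbox{ invariant of} \ \left\{\begin{array}{l} \mbox{the axis, colored by the spinor representation} \\ \mbox{the arc } K/\iota, \mbox{ colored by the vector representation}\end{array}\right. }
\label{Spinor}
\end{align}
The level of the refined theory becomes the size of an orthogonal group, and $\beta$ becomes an ordinary quantum parameter. Interpolating in $k$ and cabling, we obtain the following.

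\paragraph{Main Theorem.} \emph{For every color $j\geq 0$ there is an invariant $Z_j(K,\iota)$ of framed strongly invertible knots, depending on independent variables $q,t$, such that:
\begin{enumerate}
\item $J_j=Z_j(K,\iota)/Z_j(\bigcirc)$ belongs to ${\mathbb Z}[q^{\pm 1/4},t^{\pm 1/2}]$, and at $t=q$ it is the reduced colored Jones polynomial of $K$.
\item For torus knots $Z_j$ is the refined $SU(2)$ amplitude. For nonseparating curves in genus two it is the Arthamonov-Shakirov amplitude.
\item The $(n,m)$ cable of any strongly invertible knot satisfies the refined Rosso-Jones formula
\begin{align}
\boxed{\ Z_j\big(K_{(n,m)},\iota\big) = \sum\limits_i \Gamma^{(n,m)}_{j|i} \ Z_i(K,\iota)\ }
\label{RJ}
\end{align}
\item The knot $5_2$ has two positions on the genus two surface whose amplitudes $Z_1$ have different norms. Hence Conjecture II of \cite{AS1} is false.
\end{enumerate}}

So the amplitude itself, and not only its norm, is an invariant, but it is an invariant of the pair $(K,\iota)$. Our construction covers $SU(2)$ only. We prove separately that deforming mapping class group representations cannot give the general case. In genus $g\geq 3$ this follows from a known property of Dehn twists. In genus two we find the obstruction
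\begin{align}
\boxed{\ \dfrac{2(N-2)(k-2)(N+k)}{2Nk-N-k+2}\ }
\label{Obstruction}
\end{align}
which vanishes only for $SU(2)$ and for its level-rank dual.

Several ingredients have appeared before. Wenzl \cite{Wenzl} showed that Clifford operators between neighboring spinors generate a $q$-deformed orthogonal algebra, and McNamara and Savage \cite{MS} gave a diagram calculus for quantum spinors. Our skein relations are of this type. The same algebra relations occur in the skein algebra of a torus \cite{BP}, which was related to refined amplitudes in \cite{Samuelson}. The algebra $\mathfrak{so}_6$ appears in the genus two Hitchin connection \cite{vGdJ}. To our knowledge, the identification (\ref{Spinor}), its consequences and the obstruction (\ref{Obstruction}) are new.

In \textbf{section 2} we recall the refined theory in genus one and two, and find relations that determine its amplitudes. In \textbf{section 3} we construct an invariant of graphs attached to an axis. In \textbf{section 4} we prove the Main Theorem. \textbf{Section 5} treats higher rank and genus, using a sum evaluated in \textbf{Appendix A}.

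\section{Refined CS theory}

Until section 5 we take $N=2$ and $\beta$ generic. Eq. (\ref{qt}) then says that $t=-q^{-k/2}$. We write
\begin{align*}
v=q^{1/2}, \qquad s=t^{1/2}, \qquad z=v-v^{-1}, \qquad f=q^{1/4}t^{1/2}, \qquad \lambda_j=v^js+v^{-j}s^{-1}
\end{align*}
The Macdonald polynomial $M_j$ is a monic polynomial of degree $j$ and parity $j$ in $x=x_1+x_1^{-1}$. At $t=q$ it is the $SU(2)$ character. The Dehn twist along a curve $a$ is denoted $\tau_a$. Its handedness is chosen so that a twist along a meridian raises the framing of a longitude.

\paragraph{Definition 2.1. Genus one \cite{AS,Sh}.} The state space has a basis $|j\rangle=M_j(x)|0\rangle$, $0\leq j\leq k$, and carries a projective action of $SL(2,{\mathbb Z})$. Each essential simple closed curve $a$ has a knot operator ${\cal O}(a)$, and mapping classes act on these by conjugation. The longitude acts by $x$, which changes $j$ by $\pm1$. For the meridian $a$,
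\begin{align}
{\cal O}(a)|j\rangle=\lambda_j|j\rangle, \qquad \tau_a|j\rangle=T^{-1}|j\rangle=q^{j^2/4}t^{j/2}|j\rangle
\label{Diagonal}
\end{align}
The knot operator of color $j$ is $M_j({\cal O}(a))$. For the $(n,m)$ curve it is denoted ${\cal W}_{j,n,m}$, with $T$ sending $(n,m)$ to $(n,n+m)$. For large $k$, the $\Gamma$-factors and the torus knot amplitude are
\begin{align}
{\cal W}_{j,n,m}|0\rangle=\sum\limits_i\Gamma^{(n,m)}_{j|i}\,|i\rangle, \qquad
\dfrac{\langle 0|S\,{\cal W}_{j,n,m}|0\rangle}{\langle 0|S|0\rangle}=\sum\limits_i\Gamma^{(n,m)}_{j|i}\,M_i(\lambda_0)
\label{Torus}
\end{align}

\paragraph{Definition 2.2. Genus two \cite{AS1,AS2}.} Let $c_1,\ldots,c_6$ be the standard closed chain of curves on the genus two Heegaard surface, indexed modulo 6. Neighbors meet once and other pairs are disjoint. The odd curves bound discs in the lower handlebody, and the even ones in the upper. The state space has a basis $|j_1,j_3,j_5\rangle$ of admissible triples. We use only the following features of the theory.
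\begin{itemize}
\item Each nonseparating curve $a$ has a knot operator ${\cal O}(a)$, and the projective action of the mapping class group permutes these by conjugation.
\item For odd $i$, the operators ${\cal O}(c_i)$ and $\tau_{c_i}$ are given by (\ref{Diagonal}) with $j=j_i$.
\item For even $i$, the operator ${\cal O}(c_i)$ changes each of $j_{i-1},j_{i+1}$ by $\pm 1$, and preserves the third label.
\end{itemize}
The mapping class $I=\tau_{c_1}\cdots\tau_{c_5}$ rotates the chain by one step. Let $|0\rangle=|0,0,0\rangle$, and let $\langle 0'|$ be the multiple of $\langle 0|I$ with $\langle 0'|0\rangle=1$. The amplitude of $a$ in color $j$ is $\langle 0'|M_j({\cal O}(a))|0\rangle$.

The mapping class group relations at finite level are Conjecture I of \cite{AS1}. They were proved in \cite{AS2} for the action on knot operators at generic $q,t$. Our construction of $Z_j$ does not depend on them.

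\paragraph{Theorem 2.1. Product rule.} Write $a$ for ${\cal O}(a)$. In both theories, curves $a,b$ meeting once satisfy
\begin{align}
ab=q^{1/4}\,\tau_a(b)+q^{-1/4}\,\tau_a^{-1}(b), \qquad ba=q^{-1/4}\,\tau_a(b)+q^{1/4}\,\tau_a^{-1}(b)
\label{Product}
\end{align}
Any system of operators obeying (\ref{Product}) also obeys
\begin{align}
\tau_a^{\pm1}(b)=\pm z^{-1}\big(q^{\pm1/4}ab-q^{\mp1/4}ba\big), \qquad a^2b-(v+v^{-1})\,aba+ba^2=-z^2\,b
\label{Serre}
\end{align}

\paragraph{Proof.} After a conjugation, $a$ is diagonal and $b$ changes its label $j$ by $\pm1$. The corresponding matrix element of $\tau_a(b)$ is that of $b$ times $q^{1/4}(v^js)^{\pm1}$. So (\ref{Product}) reduces to the definitions of $\lambda_{j\pm1}$ and $\lambda_j$. Solving (\ref{Product}) gives the first formula in (\ref{Serre}). For the second, apply (\ref{Product}) to the pairs $a,\tau_a^{r}(b)$. The terms $\tau_a^{\pm2}(b)$ cancel, and $b$ has coefficient $4-(v+v^{-1})^2=-z^2$. \hfill $\square$

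\paragraph{} By induction on the length of a word in Dehn twists, (\ref{Serre}) expresses every knot operator as a noncommutative polynomial in the meridian and longitude, or in $c_1,\ldots,c_6$. The same polynomial works in every system obeying (\ref{Product}).

\paragraph{Theorem 2.2. Uniqueness.} Let operators $c_1,\ldots,c_6$, a vector $|0\rangle$ and a covector $\langle0'|$ with $\langle 0'|0\rangle=1$ satisfy the following conditions.
\begin{itemize}
\item[(a)] Neighbors obey the cubic relation in (\ref{Serre}), and other pairs commute.
\item[(b)] For odd $i$: \ $c_i|0\rangle=\lambda_0|0\rangle$, \ $c_ic_{i\pm1}|0\rangle=\lambda_1c_{i\pm1}|0\rangle$, \ and $(c_i-\lambda_2)c_{i-1}c_{i+1}|0\rangle$ is a multiple of $c_{i+3}|0\rangle$.
\item[(c)] For even $i$: \ $\langle0'|c_i=\lambda_0\langle0'|$, \ $\langle0'|c_{i\pm1}c_i=\lambda_1\langle0'|c_{i\pm1}$.
\end{itemize}
Then $\langle0'|w|0\rangle$ is determined for every word $w$ in the $c_i$. The genus two theory satisfies (a)--(c).

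\paragraph{Proof.} Apply $\langle0'|$ to the last condition in (b). The unknown multiple is then $\lambda_1^2-\lambda_0\lambda_2=-z^2$. Now let an odd $c_i$ act on $c_{i-1}^{r}c_{i+1}^{r'}c_{i+3}^{r''}|0\rangle$. It commutes with $c_{i+3}$, and the cubic relation reduces us to $r,r'\leq1$. These four cases are given by (b). Thus $w|0\rangle=p_w(c_2,c_4,c_6)|0\rangle$ for a universal polynomial $p_w$, and $\langle0'|w|0\rangle=p_w(\lambda_0,\lambda_0,\lambda_0)$.

In the genus two theory, (a) follows from Theorem 2.1, the label rules and conjugation by $I$. Conditions (b) and (c) follow from the label rules. For example, $c_2c_4|0\rangle$ lies in the span of $|1,2,1\rangle$ and $|1,0,1\rangle$. The latter is proportional to $c_6|0\rangle$, which is nonzero because $\langle0'|c_6|0\rangle=\lambda_0$. \hfill $\square$

\section{Axial graphs and main recursion}

In this section $q$ and $t$ are independent variables.

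\paragraph{Definition 3.1.} An \textbf{axial graph} consists of an oriented unknot in $S^3$, called the axis, and finitely many disjoint annuli and bands. The two ends of each band are segments of the axis. Apart from these ends, nothing meets the axis. Graphs are considered up to ambient isotopy. The axis has no framing, so an end of a band may rotate around it.

A band is \textbf{coherent} if it has an orientation which induces the orientation of the axis on both ends. A half twist turns a coherent band into an incoherent one, and conversely. A graph is coherent if all its bands are.

\paragraph{Definition 3.2.} Draw the axis as a vertical line. A coherent graph has a \textbf{diagram} in the left half-plane, with blackboard framing, in which strands may cross, end on the axis, or go around it. To get one, make the graph transverse to the right half-plane; each intersection becomes a turn around the axis. We read diagrams upwards and name the following pieces:
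\begin{center}
\begin{tabular}{c|l}
$X$ & positive crossing of two adjacent strands \\
$\cap$, \ $e$ & a cap joining two adjacent strands; a cap followed by a cup \\
$L$ & the strand nearest to the axis goes once around it, positively \\
$E$ & the strand nearest to the axis ends on it, and starts again just above \\
$G_j$ & $j$ parallel strands end on the axis, without crossing
\end{tabular}
\end{center}
A \textbf{half circle} is a flat band joining two adjacent places on the axis.

\paragraph{Theorem 3.1. Recursion.} There is a unique invariant $Z$ of axial graphs, with values in the ring ${\mathbb Z}[q^{\pm1/4},s^{\pm1},z^{-1}]$, such that the bare axis has value 1, a positive full twist of an annulus multiplies $Z$ by $f^2$, a positive half twist of a band multiplies it by $f$, and
\begin{align}
X-X^{-1}=z\,(1-e), \qquad & \mbox{circle}=\lambda_0\,\dfrac{vs-v^{-1}s^{-1}}{z}
\label{Bulk}\\
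E=s\,(1+vL), \qquad & \mbox{half circle}=\lambda_0
\label{Axis}
\end{align}
It does not depend on the orientation of the axis.

\paragraph{} Relations (\ref{Bulk}) are those of the Kauffman polynomial \cite{Kauffman}. Before proving the theorem, we derive three formal consequences of the relations.

\paragraph{Property I. Exchange.} One has $L^{-1}=-v(1-sE)$, and
\begin{align}
(f^2L-1)(f^2L+t)=0, \qquad G_2X=v\,G_2-s^{-1}z\,\cap, \qquad \cap X=f^{-2}\cap
\label{Exchange}
\end{align}

\paragraph{Proof.} The statements on $L$ follow from (\ref{Axis}), which gives $E^2=\lambda_0E$. The last formula is the twist rule. Next, a cap can be pulled around the axis, so $\cap X^{-1}LXL=\cap$. That is, $\cap LX=f^{-2}\cap L^{-1}$. Since $G_2=\cap E=s\cap+\,sv\cap L$, we get
\begin{align*}
G_2X=sf^{-2}\big(\cap+\,v\cap L^{-1}\big)=sf^{-2}\big((1-v^2)\cap+\,v^2s\,G_2\big)
\end{align*}
It remains to substitute $f^2=vs^2$. \hfill $\square$

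\paragraph{} Consider a ball which meets the axis in an unknotted arc, with $j$ strands entering through its boundary. Work modulo the relations. Let $F_i$ be the span of the diagrams in the ball which contain no $L^{\pm1}$ and have at most $i$ ends on the axis. The number of such ends always has the parity of $j$.

\paragraph{Property II. Reduction.} Every diagram in the ball is congruent to $c\,G_j$ modulo $F_{j-2}$, for some $c\in{\mathbb Z}[v^{\pm1},s^{\pm1},z^{-1}]$. If it has no closed components, one can take $c\in{\mathbb Z}[v^{\pm1},s^{\pm1}]$.

\paragraph{Proof.} Express each $L^{\pm1}$ through $1$ and $E$. This creates no closed components. Then use induction on the number $i$ of ends on the axis and, for fixed $i$, on the number of crossings. There is nothing to prove if $i<j$. By (\ref{Bulk}) we may switch crossings, so we may assume that the components are unknotted and lie at different depths. Remove circles and kinks.

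If some component has both ends on the axis, we may take it to be the front one. The diagram is then obtained from one containing a half circle by braiding the ends on the axis. Otherwise $i=j$, and the diagram is obtained from $G_j$ by such a braiding. By (\ref{Exchange}), the braid can be replaced by a power of $v$ modulo $F_{i-2}$. Removing the half circle, if there is one, lowers $i$.

In this process a closed component can appear only when a crossing is smoothed. Each smoothing creates at most one, and comes with a factor $z$. This cancels the denominator of the circle. \hfill $\square$

\paragraph{Property III. Meridian.} Let $y$ be the operation of adding a flat band near the boundary of the ball, which joins the two ends of the axis arc and passes in front of all $j$ strands. Then $(y-\lambda_i)F_i\subset F_{i-2}$ for all $i\equiv j \bmod 2$.

\paragraph{Proof.} Slide the new band over the diagram towards the axis. It then suffices to show that $yG_i\equiv\lambda_iG_i$ modulo $F_{i-2}$. For $i=0$ this is (\ref{Axis}). In general $yG_i=G_{i+2}X_1\cdots X_i\,\cup_{i+1}$, where a subscript $r$ refers to strands $r,r+1$. Apply (\ref{Exchange}) to $X_1$. In the first term the band passes only $i-1$ strands. In the second, $\cap_1X_2\cdots X_i\,\cup_{i+1}$ is a braid with $i-1$ negative crossings. By induction the coefficient of $G_i$ is $v\lambda_{i-1}-s^{-1}z\,v^{1-i}=\lambda_i$. \hfill $\square$

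\paragraph{Proof of Theorem 3.1.} It suffices to treat coherent graphs, with the factor $f^2$ for a full twist. The half twist rule then defines $Z$ on the others. Property II with $j=0$ evaluates every coherent graph, which proves uniqueness. For existence we first construct $Z$ on the curve $t=-v^{-k}$, for each even $k\geq8$.

Consider the ribbon category of $U_Q(\mathfrak{so}_k)$ with generic $Q=-v^{-1}$. We use these standard facts \cite{RT,Turaev}. The twist on the representation of highest weight $\mu$ is $\theta_\mu=Q^{(\mu,\mu+2\rho)}$. The vector representation $V$ is symmetrically self-dual, so $V$-colored edges need no orientation. It satisfies
\begin{align*}
X-X^{-1}=(Q-Q^{-1})(1-e), \qquad \theta_V=Q^{k-1}, \qquad \dim_QV=1+\dfrac{\theta_V-\theta_V^{-1}}{Q-Q^{-1}}
\end{align*}
Since $Q-Q^{-1}=z$ and $\theta_V=vt=f^2$, this is (\ref{Bulk}). The half-spin representations $\Delta_\pm$ have equal twists $\theta_\Delta$ and equal quantum dimensions. The product $V\otimes\Delta_\pm$ has two irreducible summands: $\Delta_\mp$, and the one whose highest weight is the sum of the highest weights. Put $\Delta=\Delta_+\oplus\Delta_-$, and choose $\gamma:V\otimes\Delta\to\Delta$ nonzero on both parts.

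Given a coherent graph, thicken the axis to an annulus which has the axis as one boundary circle and which continues each band at each of its ends. Coherence makes the result an oriented ribbon graph. Color the thickened axis by $\Delta$, the other bands and annuli by $V$, and the vertices by $\gamma$. Define
\begin{align}
Z=\theta_\Delta^{-w}\ \dfrac{\mbox{Reshetikhin-Turaev invariant of this ribbon graph}}{\dim_Q\Delta}
\label{RTdef}
\end{align}
where $w$ is the self-linking number of the thickened axis. Two thickenings differ by full twists between the vertices, and the first factor cancels these. So $Z$ is an isotopy invariant.

A half circle acts on $\Delta_\pm$ as a composition of nonzero maps $\Delta_\pm\to V\otimes\Delta_\mp\to\Delta_\pm$. As $\Delta_\pm$ has multiplicity one in the middle, this is a nonzero scalar. The two scalars are equal, since taking quantum traces gives the same theta graph. Rescale $\gamma$ so that they equal $\lambda_0$. Then $E$ is $\lambda_0$ times the projector of $V\otimes\Delta$ onto $\Delta$. The operator $L$ is the square of the braiding, so its eigenvalues are ratios of twists. On $\Delta$ it is $\theta_V^{-1}=v^{-1}s^{-2}$, and on the remaining summands it is $Q=-v^{-1}$. Hence $s(1+vL)$ has eigenvalues $\lambda_0$ and $0$, respectively, and (\ref{Axis}) holds.

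Now evaluate each coherent graph by Property II, in any way. The answer specializes to (\ref{RTdef}) on infinitely many curves $t=-v^{-k}$, and their union is Zariski dense. Therefore the answer is independent of all choices, and satisfies the relations identically.

Finally, rotation through $\pi$ about a horizontal line in the plane of the diagram reverses the axis and preserves the relations. By uniqueness it preserves $Z$. \hfill $\square$

\section{Strongly invertible knots and refined amplitudes}

\paragraph{Definition 4.1.} Strongly invertible knots $(K,\iota)$ are considered up to orientation-preserving diffeomorphisms of $S^3$, acting on $\iota$ by conjugation. Represent a framing of $K$ by an invariant annulus which contains a segment of the axis at each of the two fixed points. Its image in $S^3/\iota\cong S^3$ is a band attached to the axis. A half twist of the band changes the framing by one, so each framing corresponds to exactly one axial graph.

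Let $Z(K,\iota;x^r)$ be the value of $Z$ after this band is cut lengthwise into $r$ parallel bands. Extend linearly to polynomials in $x$. The \textbf{refined amplitude} is
\begin{align}
Z_j(K,\iota)=Z\big(K,\iota;M_j(x)\big)
\end{align}
By Theorem 3.1 it is an invariant of the framed pair $(K,\iota)$. The cables of the zero-framed unknot are nested half circles, so $Z_j(\bigcirc)=M_j(\lambda_0)$.

\paragraph{Theorem 4.1. Unrefined limit.} At $t=q$, the value of $Z$ on a graph with $r$ bands is $(-1)^r$ times the Kauffman bracket of its lift to the double cover branched along the axis, with $A=-q^{1/4}$. Consequently $Z_j(K,\iota)$ becomes the colored Jones polynomial of $K$.

\paragraph{Proof.} Here $v=s=A^2$ and $f=-A^3$. We allow half twists in the bracket, each with weight $f^{1/2}$, and check the relations of Theorem 3.1. The twist rules are clear. A half circle lifts to one circle and a circle to two, which gives their values. A crossing lifts to two crossings $\sigma=A+A^{-1}e$, and
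\begin{align*}
\sigma\otimes\sigma-\sigma^{-1}\otimes\sigma^{-1}=(A^2-A^{-2})(1\otimes1-e\otimes e)
\end{align*}
The piece $E$ lifts to $e$, and changes $r$ by one. The piece $L$ lifts to a single crossing $\sigma$ of two strands. Its framing makes $-1$ turn relative to the radial direction, and upstairs the radial direction makes half a turn. So each lifted strand carries a negative half twist. Thus $L=f^{-1}(A-A^{-1}E)$, which is (\ref{Axis}). The evaluation in Property II has no pole at $t=q$, so the two invariants agree. Cabling by the character $M_j$ is the definition of the colored Jones polynomial. \hfill $\square$

\paragraph{Definition 4.2.} Let $\Sigma$ be an invariant surface whose quotient is a sphere transverse to the axis. An arc $a$ on this sphere joining two branch points lifts to a closed curve on $\Sigma$, which we also call $a$. The band $a\times[0,\epsilon]$ in a collar of the sphere represents this curve with its surface framing. Adding this band defines the \textbf{knot operator} $a$ on the span of graphs on one side of the sphere, modulo the relations. The empty graph is denoted $|0\rangle$. Disjoint arcs commute.

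\paragraph{Theorem 4.2.} If arcs $a,b$ share one endpoint and are otherwise disjoint, they satisfy (\ref{Product}).

\paragraph{Proof.} In $ab$ two bands end on the axis, one just above the other. After rotating one end, they form the piece $E$. We may apply (\ref{Axis}) even to incoherent bands, because half twists away from this piece affect all three terms equally. For a suitable direction of rotation, the terms $1$ and $L$ are the arcs $\tau_a^{\pm1}(b)$ in some order, obtained by pushing $a\cup b$ off the branch point to either side. They carry some numbers $n,n'$ of extra half twists. So the coefficients are $sf^{n}$ and $svf^{n'}$.

The integers $n,n'$ can be read off at $t=q$. There, by the previous proof, our relation lifts to the Kauffman relation at the crossing of $a$ and $b$. Its coefficients, with the sign $(-1)^r$ included, are $q^{\pm1/4}$. Hence $\{2+3n,\,4+3n'\}=\{1,-1\}$, so $n=n'=-1$. For all $t$ the coefficients are therefore $sf^{-1}=q^{-1/4}$ and $svf^{-1}=q^{1/4}$. As in the Kauffman relation, they are interchanged in $ba$. To see which is which, let $a$ be a meridian and $b$ a longitude. Then $ba|0\rangle=\lambda_0b|0\rangle$ and $\tau_a^{\pm1}(b)|0\rangle=f^{\pm1}b|0\rangle$, which selects (\ref{Product}). \hfill $\square$

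\paragraph{Theorem 4.3. Cabling.} Eq. (\ref{RJ}) holds, where $K_{(n,m)}$ is the invariant $(n,m)$ curve on the boundary of a tubular neighborhood of $K$, with the surface framing. In particular, for torus knots $Z_j$ is the refined amplitude (\ref{Torus}).

\paragraph{Proof.} The quotient of the neighborhood is a ball with four branch points on its boundary. Number them so that the meridian $y$ joins 1 to 2, and the longitude $x$ joins 2 to 3. We represent every slope by the arc that avoids point 4. The vector $p(x)|0\rangle$ is the knot $K$ cabled by $p$.

By Property III, $y|0\rangle=\lambda_0|0\rangle$ and $yx|0\rangle=\lambda_1x|0\rangle$. The cubic relation (\ref{Serre}) then determines $yx^r|0\rangle$ for all $r$. Hence for every noncommutative polynomial $w$ in $x,y$ we have $w|0\rangle=p_w(x)|0\rangle$, with a universal polynomial $p_w$. The same argument, with the same $p_w$, applies to the operators of Definition 2.1. By Theorems 2.1 and 4.2, the $j$-colored $(n,m)$ curve is given by the same $w$ in both settings. Thus $p_w=\sum_i\Gamma^{(n,m)}_{j|i}M_i$ for all large $k$, which determines it for independent $q,t$. This proves (\ref{RJ}). For $K=\bigcirc$ it becomes (\ref{Torus}). \hfill $\square$

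\paragraph{} The same comparison shows that $yM_j(x)|0\rangle=\lambda_jM_j(x)|0\rangle$. The case $n=1$ shows that raising the framing by one multiplies $Z_j$ by $q^{j^2/4}t^{j/2}$.

\paragraph{Theorem 4.4. Polynomiality.} $J_j=Z_j(K,\iota)/M_j(\lambda_0)$ belongs to ${\mathbb Z}[q^{\pm1/4},t^{\pm1/2}]$.

\paragraph{Proof.} We exhibit $J_j$ as a leading coefficient, in the spirit of \cite{Morton}. Change the framing so that the band is coherent. Since $M_j$ is monic and has parity $j$,
\begin{align*}
M_j(x)|0\rangle=P(y)\,x^j|0\rangle, \qquad P(y)=\prod\limits_{0\leq i<j, \ i\equiv j \bmod 2}\dfrac{y-\lambda_i}{\lambda_j-\lambda_i}
\end{align*}
Place the meridians of $P(y)$ along the boundary of a small ball around one end of the $j$-fold cable. The complementary ball meets the axis in an unknotted arc, and contains the rest of the cable. By Property II its content is $c\,G_j$ modulo $F_{j-2}$, with $c\in{\mathbb Z}[v^{\pm1},s^{\pm1}]$. By Property III, $P(y)$ kills $F_{j-2}$. Replacing the content by $G_j$ gives the $j$-colored unknot. So $J_j=c$, up to a framing monomial. \hfill $\square$

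\paragraph{Theorem 4.5. Genus two.} Let $K$ be a nonseparating curve on the genus two Heegaard surface, with the surface framing, made invariant under the hyperelliptic involution $\iota$. Then its amplitude in Definition 2.2 equals $Z_j(K,\iota)$.

\paragraph{Proof.} Every mapping class in genus two has a representative commuting with $\iota$ \cite{BH}. So $K$ is the lift of an arc on the sphere with branch points $1,\ldots,6$. The curve $c_i$ is the arc from $i$ to $i+1$. The axis joins these points below the sphere for odd $i$, and above it for even $i$. Let $\langle0'|$ be the functional that attaches the empty upper ball and applies $Z$. By Theorems 2.1 and 4.2, $K$ is the same polynomial in the $c_i$ in both theories. It remains to verify the conditions of Theorem 2.2.

Condition (a) follows from Theorem 4.2. Condition (c) and the first two parts of (b) are Property III with zero or one strand. For the last part take $i=3$; the other cases are symmetric. Let $d$ be the arc from 2 to 5 which passes 3 and 4 on the same side. For one choice of side, two applications of (\ref{Serre}) give
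\begin{align*}
z^2d=v\,c_4c_3c_2+v^{-1}c_2c_3c_4-c_2c_4c_3-c_3c_2c_4
\end{align*}
Since $(v+v^{-1})\lambda_1-\lambda_0=\lambda_2$, we obtain $z^2d|0\rangle=(\lambda_2-c_3)c_2c_4|0\rangle$. In the lower ball, push $d$ under the axis arc joining 3 to 4, and slide its ends along the axis to 1 and 6. This turns $d$ into $c_6$, up to twists. So $d|0\rangle$ is a multiple of $c_6|0\rangle$. \hfill $\square$

\paragraph{Example: the trefoil.} By (\ref{RJ}), the amplitudes of the $(2,2n+1)$ torus knots involve only $M_0$ and $M_2$. So their reduced values $g_n$, indexed to have framing $4n+2$, satisfy $g_{n+1}=(1+qt)g_n-qt\,g_{n-1}$. The two unknots give $g_0=f^2$ and $g_{-1}=f^{-2}$. For the zero-framed left-handed trefoil we find
\begin{align}
J_1=f^6g_{-2}=t+qt^2-qt^3=1-(1-t)(1-qt^2)
\label{Trefoil}
\end{align}

\paragraph{} The twist knot $K_n$ is obtained from one component of the Whitehead link by $n$ full twists along a disc bounded by the other component. We choose signs so that $K_0$ is the unknot and $K_1$ the left-handed trefoil. Then $K_{-1}=4_1$ and $K_2=5_2$.

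\paragraph{Theorem 4.6. Twist knots.} The knot $K_n$ has two positions as a nonseparating curve on the genus two Heegaard surface, with zero-framed reduced amplitudes
\begin{align}
J_1=1-(1-t)(1-qt^2)\,\dfrac{1-u^n}{1-u}, \qquad u=qt \quad\mbox{and}\quad u=t^2
\label{Twist}
\end{align}
For $n=2$ their norms are different.

\paragraph{Proof.} The first position is the pretzel curve $(1,-2n,1)$ or its mirror image, as in \cite{AS1}. The twisting disc is the meridian disc of the middle tube. The axis is a diameter of this disc and meets both strands. In the quotient we see $G_2$, and a full twist upstairs is a half twist $(f^2X)^{\pm1}$ of the two bands. By (\ref{Exchange}), $f^2X$ acts on the span of $G_2$ and $\cap$ with eigenvalues $qt$ and $1$.

For the second position, view $K_n$ as the band sum of the components of a Hopf link, along the short arc that joins them. A regular neighborhood of the link and the arc is a genus two handlebody. Its complement is a punctured torus times an interval, so it is a handlebody too. This Heegaard splitting is the standard one \cite{Waldhausen}. The band sum lies on the surface and passes once through each handle, so it is nonseparating. The hyperelliptic involution of the neighborhood is the rotation about a line containing the short arc. The twisting disc is transverse to this arc. In the quotient it meets the axis once and the band once, and a full twist upstairs becomes two full twists $(f^2L)^{\pm2}$. By (\ref{Exchange}), $(f^2L)^2$ has eigenvalues $t^2$ and $1$.

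The two strands pass through the disc in opposite directions, so twisting preserves the zero framing. In each position, therefore, $J_1$ is a linear combination of $1$ and $u^{\pm n}$. The unknot and the trefoil have a unique strong inversion \cite{Sakuma}, so the values at $n=0,1$ are $1$ and (\ref{Trefoil}). The sign of the exponent is fixed by Theorem 4.1, because the Jones polynomial of $4_1$ is symmetric under $q\mapsto q^{-1}$. This proves (\ref{Twist}). For $n=2$ the two answers are
\begin{align*}
t-q\,t(1-t)^2+q^2t^3(1-t) \qquad\mbox{and}\qquad t-t^2+t^3+q\,t^2(1-t)(1+t^2)
\end{align*}
Their norms have degrees 2 and 1 in $q$. \hfill $\square$

\paragraph{} Framing monomials cancel in the norm, and two different polynomials remain different at $t=-q^{-k/2}$ for all but finitely many $k$. This completes the proof of the Main Theorem. As a check, (\ref{Twist}) with $n=-1$ and $u=qt$ gives $(qt)^{-1}(1-t+qt-qt^2+qt^3)$. Up to a monomial, this is the figure eight amplitude computed from explicit matrices in \cite{AS1}.

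\section{Higher rank and higher genus}

Now let $N,k\geq2$ be arbitrary, with $q,t$ as in (\ref{qt}). Describe a level $k$ representation $R$ of $SU(N)$ by its affine Dynkin labels $n_0,\ldots,n_{N-1}\geq0$, whose sum is $k$. The refined $T$-matrix \cite{AS,Sh} has eigenvalues $T_R=q^{-(R,R)/2}t^{-(R,\rho)}$. Since $t=e^{2\pi i/N}q^{-k/N}$,
\begin{align}
T_R=(\mbox{root of unity})\cdot q^{D(R)/2N}, \qquad D(R)=2k(R,\rho)-N(R,R)=\sum\limits_{i<j}(j-i)(N-j+i)\,n_in_j
\label{D}
\end{align}

\paragraph{Definition 5.1.} A \textbf{refinement in genus $g$} is a projective representation of the mapping class group of the closed surface on the usual $SU(N)$, level $k$ state space, with two properties. The twist along each standard nonseparating meridian acts by $T_R^{-1}$ on the summand where that meridian has label $R$. The twist along each standard longitude preserves the labels of the meridians disjoint from it. This is the form of the representations in \cite{AS,AS1}.

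\paragraph{Theorem 5.1. Obstruction.} Let $\beta\notin{\mathbb Q}$. If a refinement in genus $g\geq2$ exists, then $g=2$, and $N=2$ or $k=2$.

\paragraph{Proof.} Note that $q$ is not a root of unity. For $g\geq3$, the eigenvalues of a Dehn twist in any finite-dimensional complex representation of the mapping class group are roots of unity \cite{Bridson,ArS}. Apply this to the action on endomorphisms of the state space. Then $T_\square/T_\varnothing$ is a root of unity. This contradicts $D(\square)=(N-1)(k-1)\neq0$.

Let $g=2$. We use a determinant argument of the kind introduced by Vafa \cite{Vafa}. Write $\tau_i$ for the matrix of $\tau_{c_i}$. After rescaling $\tau_2$, the braid and chain relations read
\begin{align*}
\tau_1\tau_2\tau_1=\tau_2\tau_1\tau_2, \qquad (\tau_1\tau_2\tau_3)^4=\kappa\,\tau_5^2
\end{align*}
with a scalar $\kappa$. These four matrices preserve the summand $H_R$ where $c_5$ has label $R$. Let $R$ be trivial or adjoint. The label $Y$ of $c_1$ occurs in $H_R$ with multiplicity
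\begin{align*}
w_R(Y)=\sum\limits_{Y'}\big(N_{Y,R}^{Y'}\big)^2
\end{align*}
where $N_{Y,R}^{Y'}$ are the usual fusion coefficients. The same holds for $c_3$, since $R$ is self-dual. Together with the braid relation, this shows that $\tau_1,\tau_2,\tau_3$ have equal determinants on $H_R$. Let $\langle D\rangle_R$ be the average of $D(Y)$ with weights $w_R(Y)$. The determinant of the chain relation on $H_R$ gives
\begin{align*}
\kappa=(\mbox{root of unity})\cdot q^{-\varepsilon(R)/2N}, \qquad \varepsilon(R)=12\langle D\rangle_R-2D(R)
\end{align*}
Hence $\varepsilon({\rm adj})=\varepsilon(\varnothing)$. Appendix A shows that for $N,k\geq3$ the difference $\varepsilon({\rm adj})-\varepsilon(\varnothing)$ is the nonzero number (\ref{Obstruction}). \hfill $\square$

\section{Conclusion and discussion}

We have shown that refined $SU(2)$ amplitudes are invariants of knots with a strong inversion, and defined them for all such knots. The $\Gamma$-factors of \cite{Sh} are the cabling coefficients of this invariant. Three points deserve comment.

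\paragraph{Knot homology.} For torus knots, $Z_1$ is a two-variable specialization of the Poincar\'e series of triply graded homology \cite{GN,Mellit}. By Theorem 4.3, this specialization is computed by the skein relations (\ref{Bulk}), (\ref{Axis}). Arthamonov and Shakirov suggested that genus two amplitudes are indices on knot homology for some additional grading. Theorem 4.6 shows that such a grading would have to depend on the inversion.

\paragraph{Higher genus.} Formula (\ref{RTdef}) makes sense with the axis replaced by any link. It gives state spaces for spheres with $2g+2$ spinor points, that is, for hyperelliptic surfaces of any genus. There is no conflict with Theorem 5.1, since only mapping classes that commute with the involution act on these spaces. For $g\leq2$ all mapping classes do.

\paragraph{What remains open.} We have not treated the case $k=2$, $N\geq3$, which Theorem 5.1 allows. That theorem also does not exclude a refinement for $N\geq3$ on state spaces different from the usual ones.

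\section*{Appendix A: The adjoint sum}

Let $N,k\geq3$, and read indices modulo $N$. Fusion with $\square$ moves one unit from some $n_{i-1}$ to $n_i$, in all possible ways. Fusion with the dual moves one unit in the opposite direction. For a given $Y$ put
\begin{align*}
m=\#\{i: n_i\geq1\}, \qquad m'=\#\{i: n_i\geq2\}, \qquad m''=\#\{i: n_{i-1}\geq1,\ n_i\geq1\}
\end{align*}
Since $\square\otimes\square^*=\varnothing\oplus{\rm adj}$, the product $Y\otimes{\rm adj}$ contains $Y$ with multiplicity $m-1$. Its other summands have multiplicity one. They arise by moving a unit from $n_j$ to $n_{j-1}$, and then a unit from $n_l$ to $n_{l+1}$ with $l\neq j-1$. There are $m(m-1)-m''$ possibilities with $l\neq j$, and $m'$ with $l=j$. Therefore
\begin{align*}
w:=w_{\rm adj}(Y)=2m(m-1)-m+1+m'-m''
\end{align*}
We sum over all labels with weight $\xi^{n_0+\ldots+n_{N-1}}$. Such a sum is $(1-\xi)^{-N}$ times an expectation over independent variables with $\Pr(n_i\geq r)=\xi^r$. This gives
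\begin{align}
\sum \xi^k\, w=\dfrac{1-N\xi+2N(N-1)\xi^2}{(1-\xi)^N}
\label{A1}
\end{align}
Inserting $n_in_j$, with $i\neq j$, contributes a factor $\xi^2/(1-\xi)^2$ and changes the law of these two variables. Each is now at least 1, and is at least 2 with probability $2\xi-\xi^2$. Under the new law,
\begin{align*}
{\mathbb E}\big[2m(m-1)-m+1\big]=3+7(N-2)\xi+2(N-2)(N-3)\xi^2=:p(\xi)
\end{align*}
and ${\mathbb E}[m']=4\xi+(N-4)\xi^2$. The expectation of $m''$ equals that of $m'$ if $i,j$ are not neighbors, and exceeds it by $(1-\xi)^2$ if they are. The coefficients of $D$ in (\ref{D}) add up to $N^2(N^2-1)/12$, and those of neighboring pairs add up to $N(N-1)$. Hence
\begin{align}
\sum \xi^k\,12D=\dfrac{N^2(N^2-1)\,\xi^2}{(1-\xi)^{N+2}}, \qquad
\sum \xi^k\,12\,wD=\dfrac{N^2(N^2-1)\,\xi^2p(\xi)}{(1-\xi)^{N+2}}-\dfrac{12N(N-1)\,\xi^2}{(1-\xi)^{N}}
\label{A2}
\end{align}
The first formula gives $\varepsilon(\varnothing)=12\langle D\rangle_\varnothing=Nk(N-1)(k-1)$. Put $C=\binom{k+N-3}{N-1}$. The coefficient of $\xi^k$ in (\ref{A1}) is $C(N-1)(2Nk-N-k+2)/k$. In the second formula of (\ref{A2}) it is $CN(N-1)P$, where
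\begin{align*}
P={}&3(N+k-1)(N+k-2)+7(N-2)(k-2)(N+k-2)\\
&+2(N-2)(N-3)(k-2)(k-3)-12
\end{align*}
Also $D({\rm adj})=2(Nk-N-k)$. Thus
\begin{align*}
\varepsilon({\rm adj})-\varepsilon(\varnothing)=\dfrac{Nk\,P}{2Nk-N-k+2}-Nk(N-1)(k-1)-4(Nk-N-k)
\end{align*}
To simplify, put $a=(N-2)(k-2)$ and $b=N+k-4$. Then $Nk=a+2b+4$, the denominator is $2a+3b+6$, and $P=(a+b+1)(2a+3b+6)+8a+6b$. Over the common denominator, the numerator is
\begin{align*}
(a+2b+4)(8a+6b)-4(a+b)(2a+3b+6)=2a(b+4)
\end{align*}
which gives (\ref{Obstruction}).

For example, at $N=k=3$ there are three labels with $(D,w)=(0,1)$, six with $(4,3)$ and one with $(6,7)$. The difference is $12\cdot114/28-36-12=6/7$, in agreement with the formula.

\end{document}
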